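\documentclass[10pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbf{k}}
\newcommand{\Fil}{\mathcal{F}}
\newcommand{\Cob}{\mathcal{C}ob}
\newcommand{\br}[1]{[\![#1]\!]}

\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}

\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}

\begin{document}
\parindent0em
\setlength\parskip{.1cm}
\title{A short proof of the fast algorithm for $s$-invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that Sch\"utz's scanning algorithm computes the Rasmussen invariant of a knot over any field. After closing up with the crossings not yet scanned, each step is either a filtered homotopy equivalence or a change of data on which the filtered cohomology in degree $0$ does not depend. The argument also shows that homological degrees $-1$, $0$ and $1$ suffice for the $\Sq^1$-refinement of Lipshitz and Sarkar.
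\end{abstract}

\maketitle

\section{Introduction}

Rasmussen's invariant $s(K)$ of a knot $K$ \cite{Ras10} is read off from a filtration on Lee's deformation \cite{Lee05} of the Khovanov complex \cite{Kho00}. With Bar-Natan's deformation \cite{BN05} one obtains a version $s^\F(K)$ for every field $\F$, see \cite{MTV07, LS14}. These complexes are exponentially large, so that in practice they have to be simplified while they are being built.

In \cite{Sch21} Sch\"utz showed how to compute $s^\F(K)$ in this way. His algorithm has three ingredients. It runs the scanning procedure of \cite{BN07} on the deformed complex, it discards objects too far from homological degree $0$, and it finishes by cancelling generators of different quantum degrees in a prescribed order. Each ingredient has its own argument in \cite[\S 4]{Sch21}. The first is handled by commuting all eliminations past all deloopings, the second by an inductive comparison with an untruncated complex, and the third by examining the filtration levels on either side of the cancelled generator.

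We replace these arguments by following a single object through the algorithm. At each stage we glue the crossings not yet scanned onto the current complex, and take the zeroth cohomology of the result with its filtration. Delooping and elimination change the glued complex by a filtered homotopy equivalence. Discarding objects does not change it at all in degrees $-1,0,1$. Finally, quantum degrees outside homological degree $0$ play no role, so we are free to alter them. Altering one of them turns each of the last cancellations into a cancellation between generators of equal quantum degree. No comparison complex is needed, nor any formula for a homotopy equivalence.

The algorithm and the statements in Section \ref{sec:alg} are due to Sch\"utz, and the tools are those of Bar-Natan \cite{BN05,BN07}, with delooping in the deformed setting as in \cite{Nao06, Sch21}. That scanning respects the filtration can also be seen quickly from the graded theory over a polynomial ring, compare \cite[\S 2]{KiSa25}, and we claim no new idea for that part. The simplification lies in the other two ingredients, and in treating all three together.

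The closest later work on discarding objects that we know of is \cite[\S 5.3]{KeSc26}, where a one-sided truncation for Khovanov homology is justified by a calculus of homotopy equivalences up to a given degree. Gluing on the remaining crossings lets us use ordinary homotopy equivalences instead. A relative of Lemma \ref{lem:obs}(2) below appears in \cite[\S 3.1]{Sch25}, and the order of the last cancellations resembles the choice of pivots in persistent homology \cite{ZC05}. Numbered references to \cite{Sch21} are to the first arXiv version.

\section{The Bar-Natan complex and its filtration}

Fix a commutative ring $\K$. A \emph{based module} is a free $\K$-module with a finite basis, whose elements $a$ are called generators and have quantum degrees $|a|\in\Z$. We write $\Fil_q$ for the span of the generators with $|a|\geq q$. A linear map is \emph{filtered} if it preserves every $\Fil_q$. This means that a generator $b$ occurs in the image of a generator $a$ only if $|b|\geq|a|$. Based modules and filtered maps form an additive category, and we speak of \emph{filtered complexes} and \emph{filtered homotopy equivalences} when working in it.

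For a filtered complex $(Y,d)$ we filter $H^0(Y)$ by the images of the groups $H^0(\Fil_qY)$, that is,
\begin{equation}\label{eq:filt}
\Fil_qH^0(Y)=\{\,[z] \mid z\in \Fil_qY^0,\ dz=0\,\}.
\end{equation}
The next lemma is immediate from this formula.

\begin{lemma}\label{lem:obs}
Up to isomorphism, the filtered module $H^0(Y)$
\begin{enumerate}
\item is invariant under filtered homotopy equivalence, and
\item depends only on the linear maps $Y^{-1}\to Y^0\to Y^1$ and on the quantum degrees of the generators of $Y^0$. \qed
\end{enumerate}
\end{lemma}

Let $V=\K[x]/(x^2-x)$, with generators $1$ and $x$ of quantum degrees $1$ and $-1$. It is a Frobenius algebra with counit and comultiplication
\[
\eta(1)=0,\quad \eta(x)=1,\qquad \Delta(1)=1\otimes x+x\otimes 1-1\otimes 1,\quad \Delta(x)=x\otimes x.
\]
Multiplication and comultiplication lower quantum degrees by at most $1$. Hence the cube of resolutions of a knot diagram $D$ gives a filtered complex $C(D;\K)$, the \emph{Bar-Natan complex}. Its generators have odd quantum degrees.

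Suppose that $\K=\F$ is a field and that $D$ represents $K$. By \cite[Prop.2.3]{MTV07} and \cite[Prop.2.6]{LS14}, the space $H^0(C(D;\F))$ has dimension $2$, and there is an even integer $s$ such that for odd $q$
\begin{equation}\label{eq:s}
\dim \Fil_qH^0(C(D;\F))=\begin{cases}2 & q\leq s-1,\\ 1& q=s+1,\\ 0& q\geq s+3.\end{cases}
\end{equation}
This integer is by definition the \emph{Rasmussen invariant} $s^\F(K)$.

The algorithm uses the local form of this construction \cite[\S 5, \S 11.2]{BN05}. Let $U$ be a disc in the plane and $P\subset\partial U$ a finite set. The objects of the additive category $\Cob(U,P)$ are finite direct sums of symbols $S\{q\}$, where $S\subset U$ is a crossingless tangle with boundary $P$ and $q\in\Z$. Morphisms are matrices of $\K$-linear combinations of dotted cobordisms, subject to the following local relations.
\begin{itemize}
\item An undotted sphere is $0$, and a sphere with one dot is $1$.
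\item Two dots on a component may be replaced by one.
\item A neck equals $N_1+N_2-N_0$. Here $N_0$ is obtained by cutting the neck and capping both ends, and $N_1,N_2$ are obtained from $N_0$ by dotting one cap or the other.
\end{itemize}
We write $\otimes$ for gluing tangles and cobordisms side by side, and extend it to complexes with the usual signs.

The relations correspond to the identities $\eta(1)=0$, $\eta(x)=1$, $x^2=x$ and $v=\eta(xv)+\eta(v)x-\eta(v)$ in $V$. So for $P=\emptyset$ the Frobenius algebra defines an additive functor $\Phi$ to $\K$-modules, with a dot acting as multiplication by $x$. If $S$ has $r$ circles, then $\Phi(S\{q\})$ is the based module $V^{\otimes r}$ with quantum degrees raised by $q$.

\begin{definition}\label{def:filtered}
A morphism $f$ of $\Cob(U,P)$ is \emph{filtered} if $\Phi(f\otimes\id_E)$ is filtered for every crossingless tangle $E$ outside $U$ with boundary $P$.
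\end{definition}

Filtered morphisms form an additive subcategory, and they stay filtered when an identity cobordism is glued on. Filtered complexes and filtered homotopy equivalences over $\Cob(U,P)$ are taken in this subcategory. A saddle $S\{q\}\to S'\{q+1\}$ is filtered, because after closing up it acts by multiplication or comultiplication.

\begin{lemma}[Delooping]\label{lem:deloop}
If $S'$ is obtained from $S$ by removing an innermost circle, there is an isomorphism $\lambda\colon S\{q\}\to S'\{q+1\}\oplus S'\{q-1\}$ such that $\lambda$ and $\lambda^{-1}$ are filtered.
\end{lemma}

\begin{proof}
Write $\eta$ and $\iota$ for the death and the birth of the circle, and $\eta_\bullet$, $\iota_\bullet$ for their dotted versions. The matrices
\[
\lambda=\begin{pmatrix}\eta_\bullet-\eta\\ \eta\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}\iota&\iota_\bullet\end{pmatrix}
\]
are mutually inverse by the local relations. After closing up, $\lambda$ sends $1\otimes w$ to $(w,0)$ and $x\otimes w$ to $(0,w)$. This is a bijection of generators which preserves quantum degrees.
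\end{proof}

\section{The algorithm}\label{sec:alg}

We recall the algorithm of \cite[\S 3]{Sch21}, keeping its numbering of the steps. Let $D$ be a diagram of the knot $K$ with $n\geq 1$ crossings, of which $n_+$ are positive and $n_-$ are negative. Choose discs $U_1\subset\cdots\subset U_n$ with $D\subset U_n$, such that the part $T_i$ of $D$ in $U_i-U_{i-1}$ has exactly one crossing (here $U_0=\emptyset$). The two resolutions of $T_i$ and the saddle between them form a complex
\[
\br{T_i}=\big(T_i^0\longrightarrow T_i^1\{1\}\big)
\]
in homological degrees $0$ and $1$. Let $C_1$ be $\br{T_1}$ with homological degrees raised by $-n_-$ and quantum degrees raised by $n_+-2n_-$. By the construction of the cube of resolutions,
\begin{equation}\label{eq:cube}
C(D;\K)=\Phi\big(C_1\otimes\br{T_2}\otimes\cdots\otimes\br{T_n}\big).
\end{equation}

Suppose that the coboundary of a complex $X$ over an additive category has the form
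\begin{equation}\label{eq:block}
d^m=\begin{pmatrix}\varphi&\delta\\ \gamma&\varepsilon\end{pmatrix}\colon A\oplus B\longrightarrow A'\oplus B'
\end{equation}
with $\varphi$ invertible. To \emph{cancel} $\varphi$ means to delete $A$ and $A'$, to replace $\varepsilon$ by $\varepsilon-\gamma\varphi^{-1}\delta$, and to keep all other entries between the remaining objects.

{\bf Step 1.} Start with $C_1$ and $i=2$. If $n=1$, omit Steps 2--5.

{\bf Step 2.} Form $C_{i-1}\otimes\br{T_i}$.

{\bf Step 3.} Remove all circles using the isomorphisms of Lemma \ref{lem:deloop}.

{\bf Step 4.} While the coboundary has an entry $u\cdot\id\colon S\{q\}\to S\{q\}$ with $u\in\K$ a unit, cancel such an entry. The outcome is $C_i$.

{\bf Step 5.} If $i<n$, increase $i$ by one and return to Step 2.

\begin{proposition}[{\cite[Prop.3.1]{Sch21}}]\label{prop:scan}
Over any commutative ring $\K$, the complexes $\Phi(C_n)$ and $C(D;\K)$ are filtered homotopy equivalent. In particular, there is a homotopy equivalence between them which restricts to a homotopy equivalence on every $\Fil_q$.
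\end{proposition}

For the remaining steps $\K=\F$ is a field, so that every non-zero entry of the coboundary can be cancelled.

{\bf Step 6.} Put $Y=\Phi(C_n)$.

{\bf Step 7.} Among the generators $a\in Y^0$ with $da\neq0$, if there are any, take one with $|a|$ maximal. Cancel it against any generator $b$ occurring in $da$.

{\bf Step 8.} Iterate Step 7 until $d^0=0$.

{\bf Step 9.} Among the generators $b\in Y^0$ occurring in the coboundary of some generator, if there are any, take one with $|b|$ minimal. Cancel it against any generator $a$ such that $b$ occurs in $da$.

{\bf Step 10.} Iterate Step 9 until $d^{-1}=0$.

\begin{proposition}[{compare \cite[Prop.3.2]{Sch21}}]\label{prop:read}
Apply Steps 7--10 to any filtered complex $Y$ over $\F$. For every $q$, the number of surviving generators of homological degree $0$ and quantum degree at least $q$ is $\dim\Fil_qH^0(Y)$.
\end{proposition}

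The fast version of the algorithm uses the following step in place of Step 4.

{\bf Step 4'.} Cancel as in Step 4, but only entries of $d^m$ with $-2-n+i\leq m\leq 1$. Then delete all objects whose homological degree lies outside $[-1-n+i,\,1]$. The outcome is $C_i$.

\begin{theorem}[{\cite[Prop.3.2, Lm.3.4]{Sch21}}]\label{thm:main}
Run the algorithm with either Step 4 or Step 4', making any of the permitted choices.
\begin{enumerate}
\item Over any commutative ring $\K$, the filtered modules $H^0(\Phi(C_n))$ and $H^0(C(D;\K))$ are isomorphic.
\item Over a field $\F$, exactly two generators of homological degree $0$ survive Step 10, and their quantum degrees are $s^\F(K)-1$ and $s^\F(K)+1$.
\end{enumerate}
\end{theorem}

\section{Proofs}

We need Gaussian elimination \cite{BN07} in its usual form, and include the proof for completeness.

\begin{lemma}[Gaussian elimination]\label{lem:gauss}
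In any additive category, cancelling an isomorphism $\varphi$ as in \eqref{eq:block} produces a homotopy equivalent complex.
\end{lemma}

\begin{proof}
Change coordinates in $X^m$ and $X^{m+1}$ according to
\[
\begin{pmatrix}1&0\\-\gamma\varphi^{-1}&1\end{pmatrix}
\begin{pmatrix}\varphi&\delta\\ \gamma&\varepsilon\end{pmatrix}
\begin{pmatrix}1&-\varphi^{-1}\delta\\0&1\end{pmatrix}
=\begin{pmatrix}\varphi&0\\0&\varepsilon-\gamma\varphi^{-1}\delta\end{pmatrix}.
\]
This does not affect the components $X^{m-1}\to B$ and $B'\to X^{m+2}$ of $d$. The new components $X^{m-1}\to A$ and $A'\to X^{m+2}$ vanish, because $d\circ d=0$ and $\varphi$ is invertible. So $X$ is isomorphic to the direct sum of the cancelled complex and the contractible complex $\varphi\colon A\to A'$.
\end{proof}

For a filtered complex $X$ over $\Cob(U_i,D\cap\partial U_i)$, define its \emph{closure} by
\[
\widehat X=\Phi(X\otimes R_i),\qquad\text{where}\quad R_i=\br{T_{i+1}}\otimes\cdots\otimes\br{T_n}.
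\]
The complex $R_i$ lies in homological degrees $0,\ldots,n-i$, and its coboundary consists of signed saddles. By Definition \ref{def:filtered}, $\widehat X$ is a filtered complex. Moreover, $f\mapsto\Phi(f\otimes\id_{R_i})$ carries filtered cochain maps and homotopies to filtered cochain maps and homotopies, so closure preserves filtered homotopy equivalence. Note that $\widehat C_1=C(D;\K)$ by \eqref{eq:cube}, and that $\widehat C_n=\Phi(C_n)$.

\begin{lemma}\label{lem:moves}
All complexes formed in Steps 1--5, with Step 4 or Step 4', are filtered, and their closures behave as follows.
\begin{enumerate}
\item Step 2 does not change the closure.
\item Each delooping and each cancellation changes it by a filtered homotopy equivalence.
\item The deletion in Step 4' does not change its three-term part $\widehat X^{-1}\to\widehat X^0\to\widehat X^1$, including the quantum degrees.
\end{enumerate}
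\end{lemma}

\begin{proof}
Since saddles are filtered, $C_1$ is filtered and Step 2 takes filtered complexes to filtered complexes. Statement (1) holds because $R_{i-1}=\br{T_i}\otimes R_i$.

The maps $\lambda$ and $u\cdot\id_{S\{q\}}$ are isomorphisms in the additive category of filtered morphisms. Hence delooping is an isomorphism of filtered complexes, and Lemma \ref{lem:gauss}, applied in that category, shows that a cancellation gives a filtered complex which is filtered homotopy equivalent to the previous one. Taking closures proves (2).

The deletion clearly leaves a filtered complex. An object of $X^m$ contributes to $\widehat X$ only in degrees $m,\ldots,m+n-i$. If it is deleted, then $m>1$ or $m+n-i<-1$, so none of these degrees is $-1$, $0$ or $1$. The entries of the coboundary between all other summands of $\widehat X$ stay the same. This proves (3).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:scan}]
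Parts (1) and (2) of Lemma \ref{lem:moves} connect $\widehat C_1=C(D;\K)$ to $\widehat C_n=\Phi(C_n)$ by filtered homotopy equivalences.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:read}]
Just before cancelling $a$ against $b$, we give the one of them which is not in $Y^0$ the quantum degree of the other. We claim that $Y$ stays filtered.

In Step 7 this lowers $|b|$ to $|a|$, or leaves it unchanged. Only entries of $d$ ending at $b$ could fail to be filtered. A non-zero such entry starts at a generator $a'\in Y^0$ with $da'\neq 0$, and $|a'|\leq|a|$ by the choice of $a$.

In Step 9 it raises $|a|$ to $|b|$, or leaves it unchanged. Only entries of $d$ starting at $a$ could fail to be filtered. A non-zero such entry ends at a generator $b'\in Y^0$ occurring in $da$, and $|b'|\geq|b|$ by the choice of $b$. This proves the claim.

By Lemma \ref{lem:obs}(2) the regrading does not change the filtered space $H^0(Y)$. Now $|a|=|b|$, so the entry from $a$ to $b$ is an isomorphism in the category of based modules and filtered maps. By Lemma \ref{lem:gauss} and Lemma \ref{lem:obs}(1), cancelling it gives a filtered complex with the same filtered $H^0$. The regraded generator has now disappeared, so this is exactly the complex produced by the algorithm.

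Each cancellation removes a generator of degree $0$, so the process stops. Step 9 only restricts $d^0$, which therefore remains zero. The final complex $Y'$ thus has $d^{-1}=d^0=0$, and $(Y')^0=H^0(Y')\cong H^0(Y)$ as filtered spaces.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:moves} and \ref{lem:obs}, the filtered module $H^0(\widehat X)$ is the same for all complexes $X$ from $C_1$ to $C_n$. This is (1). Statement (2) follows from (1), Proposition \ref{prop:read} and \eqref{eq:s}.
\end{proof}

\begin{remark}
The regrading explains why the order in Steps 7 and 9 matters. Let $Y$ have generators $a,a'$ in degree $0$ and $b$ in degree $1$, with $da=da'=b$ and $(|a'|,|a|,|b|)=(-1,1,3)$. Then $H^0(Y)$ is spanned by $a-a'$, which has filtration level $-1$. Step 7 lowers $|b|$ to $1$ and leaves $a'$, as it should. To cancel $a'$ instead we would have to lower $|b|$ to $-1$, after which $d$ is no longer filtered. Indeed, the survivor $a$ would have the wrong quantum degree.
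\end{remark}

\section{The $\Sq^1$-refinement}

In \cite[\S 6.1]{Sch21} the algorithm is run over $\Z/4\Z$ to compute the refinements of $s^{\F_2}$ that Lipshitz and Sarkar \cite{LS14} associate to $\Sq^1$. For this purpose Step 4' is modified there to keep one more homological degree at each end. Lemma \ref{lem:moves} remains true if fewer objects are deleted, so the argument below covers that version too. It shows, however, that the modification is not needed.

Let $Y$ be a filtered complex over $\Z/4\Z$, put $G_q=\Fil_qY/\Fil_{q+2}Y$ for odd $q$, and denote reduction modulo $2$ by a bar. There are maps
\[
H^{-1}(\bar G_q)\xrightarrow{\ \beta\ }H^0(\bar G_q)\xleftarrow{\ p\ }H^0(\Fil_q\bar Y)\xrightarrow{\ j\ }H^0(\bar Y),
\]
where $\beta$ is the Bockstein homomorphism, and $p$ and $j$ are induced by projection and inclusion. Set
\[
W_q(Y)=j\big(p^{-1}(\im\beta)\big)\subset H^0(\bar Y).
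\]
For $Y=C(D;\Z/4\Z)$ the map $\beta$ is $\Sq^1$ on Khovanov cohomology, and the definitions of \cite{LS14} read
\begin{equation}\label{eq:refine}
\begin{aligned}
r_+^{\Sq^1}(K)&=\max\{q\text{ odd}\mid \dim W_q(Y)\geq1\}+1,\\
s_+^{\Sq^1}(K)&=\max\{q\text{ odd}\mid \dim W_q(Y)=2\}+3.
\end{aligned}
\end{equation}
The two remaining refinements are the negatives of these numbers for the mirror of $K$.

\begin{proposition}
Run Steps 1--5 over $\Z/4\Z$ with Step 4'. Then \eqref{eq:refine} also holds for the resulting complex $Y=\Phi(C_n)$, which is concentrated in degrees $-1,0,1$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:moves} it is enough to show that $\dim W_q(Y)$ is invariant under filtered homotopy equivalence, and that it depends only on $Y^{-1}\to Y^0\to Y^1$ with its quantum degrees. The first statement follows from the naturality of $\beta$, $p$ and $j$. For the second, note that the three-term part determines $p$ and $j$. It need not determine the domain of $\beta$, but it does determine the image, since
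\[
\im\beta=\{\,[\bar w]\mid w\in G_q^0,\ 2w\in d(G_q^{-1})\,\}.\qedhere
\]
\end{proof}

\end{document}
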